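\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Os}{O^{*}}
\newcommand{\upto}[2]{\binom{#1}{\le #2}}
\newcommand{\FF}{\mathcal{F}}
\begin{document}

\title{Counting Paths and Packings\\ in Less Than Halves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We improve the meet-in-the-middle bound for counting paths by an exponential factor whenever the paths miss a constant fraction of the vertices. For every $\rho<1$ there is a $c<1$ such that the $k$-edge paths in an $n$-vertex graph, $k\le\rho n$, can be counted in time $\binom{n}{k/2}^{c}$, up to a polynomial factor. If $k\to\infty$ and $k=o(n)$, then $c$ tends to zero and polynomial space suffices: the time is $\binom nk^{O(\log\log\ell/\sqrt{\log\ell})}$, where $\ell=\min\{k,n/k\}$. Corresponding bounds hold for $m$-set $k$-packings. All of them follow from two algorithms for summing over tuples of many small disjoint sets.
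\end{abstract}

\section{Introduction}

A path can be cut into many short pieces, and the pieces need not be reassembled in the order in which they occur. Bj\"orklund, Husfeldt, Kaski, and Koivisto \cite{BHKK} cut it in two and join the halves by inclusion--exclusion. In this way they count the $k$-edge paths in an $n$-vertex graph in time $\Os\big(\binom n{k/2}\big)$, and the $k$-packings in a family of $m$-element subsets of an $n$-element universe in time $\Os\big(\binom n{mk/2}\big)$. Their polynomial-space variants are slower by factors $3^{k/2}$ and $5^{mk/2}$. Here and below, $\Os$ hides a factor polynomial in $n$, and the lower index of a binomial coefficient is rounded down.

In this paper we use many pieces, and we evaluate different terms of the count in different orders. In Sect.~2 we extend the \emph{Disjoint Sum} problem of \cite{BHKK} to many pieces. We solve it exponentially faster than by halving, provided that the pieces cover at most a fraction $\rho<1$ of the universe. In Sect.~3 we give a polynomial-space algorithm whose exponent, relative to that of halving, tends to zero with the covered fraction. Sections~4 and~5 apply both algorithms to paths (Theorems~\ref{thm:path} and~\ref{thm:polypath}) and to packings (Theorems~\ref{thm:pack} and~\ref{thm:polypack}).

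\subsection{Related Work and Discussion}

Counting $k$-edge paths is \#W[1]-hard \cite{FG}. For fixed $k$, Bj\"orklund, Kaski, and Kowalik \cite{BKK} lowered the exponent from $k/2$ to $0.455k+O(1)$, and did the same for packings. Curticapean, Dell, and Marx \cite{CDM} obtained $k^{O(k)}n^{0.174k+o(k)}$ for every $k$-edge pattern. Their constant comes from a bound on the treewidth of sparse graphs; see Gaspers \cite{Gaspers} for recent progress on such bounds. Neither algorithm gives an improvement when $k$ is linear in $n$, and we know of no earlier improvement for paths in that range. For partitions into sets of bounded size $m$, Koivisto \cite{Koivisto} beats $2^n$ by a margin that shrinks as $m$ grows; our savings do not depend on $m$. The algorithm of Sect.~2 shares with \cite{BKK} a split into three parts and a case distinction by intersection size. It is elementary and uses no fast matrix multiplication.

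In October 2026, manuscripts by Anthropic \cite{Anthropic} and OpenAI \cite{OpenAI} refuted the Exponential Time Hypothesis. We describe them following the accounts in \cite{Majdoddin,DiasLima}, and our proofs assume none of their results. The first evaluates \emph{clique sums}, that is, tensor networks on a complete graph with $q$ nodes, with an exponent per edge bit of order $1/\sqrt{\log q}$. Together with \cite{CDM}, this gives time $f(k)\,n^{O(k/\sqrt{\log k})}$ for paths. Thus for fixed $k$ the time bound of Theorem~\ref{thm:polypath} is known in substance, even without the factor $\log\log\ell$.

Section~3 builds on these works. The plan of Lemma~\ref{lem:clique} is OpenAI's: deform the network along a parameter, let groups of nodes communicate through a few linear measurements, and recover the answer by Hermite interpolation. The low-rank correction in its proof is of the kind used by Alman and Williams \cite{AW} and by Dvir and Liu \cite{DL} to disprove matrix rigidity. We give a short full proof because we need polynomial space and a bound that is uniform in all parameters. What we add is a reduction that spends $O(k\log(n/k))$ bits on a path. Spending $k\log n$ bits leads to time $2^{O(k\sqrt{\log n})}$, which loses to halving when $k$ is near linear. Our reduction uses a block encoding similar to one of Koana, Kumabe, and Nederlof \cite{KKN}, who decide Hamiltonicity in subexponential time. Their sparsification preserves the existence of a solution but not the number of solutions.

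One would like the bound $\binom n{k/2}^{o(1)}$ for \emph{all} $k\le n$ with $k\to\infty$. We do not prove this. We reach it only for $k=o(n)$, and for Hamiltonian paths we gain nothing; there the best counting bound known to us is Li's $2^{n-\Omega(\sqrt n)}$ \cite{Li}. The full statement for packings would compute permanents of $0/1$ matrices in time $2^{o(n)}$; see \cite{Curticapean} for recent work on the permanent. A remark at the end of Sect.~3 shows what our method would need.

\section{The Disjoint Sum Problem}

Let $N$ be a set of $n$ elements. An integer-valued function on the subsets of $N$ has \emph{size} $a$ if it vanishes on all sets of cardinality other than $a$. Given functions $\alpha_1,\dots,\alpha_q$ of sizes $b_1,\dots,b_q$, the \emph{Disjoint Sum} problem asks for
\[
 \alpha_1\boxtimes\dots\boxtimes\alpha_q=\sum\alpha_1(A_1)\cdots\alpha_q(A_q),
\]
where the sum is over all tuples of pairwise disjoint sets. We write $\upto nj$ for the number of subsets of $N$ with at most $j$ elements, use Iverson brackets, and put
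\[
 K=b_1+\dots+b_q,\qquad b=\lfloor 2K/q\rfloor,\qquad E=(n/K)^K,\qquad M=\binom n{K/2}.
\]
Call an instance \emph{balanced} if every $b_i$ is at most $b$, and every value $\alpha_i(A)$ has polynomially many bits and can be computed in time $\Os\big(\upto nb^2\big)$ and polynomial space.

We use two facts from \cite[Sect.~2]{BHKK}. With $\hat\alpha(X)=\sum_{A\supseteq X}\alpha(A)$,
\begin{equation}\label{eq:two}
 \alpha\boxtimes\beta=\sum_X(-1)^{|X|}\hat\alpha(X)\hat\beta(X);
\end{equation}
and if $\alpha$ has size $h$, then a table of $\hat\alpha$ can be computed from a table of $\alpha$ in time $\Os\big(\upto nh\big)$.

We also need the \emph{product} $(\alpha*\beta)(S)=\sum_{A\subseteq S}\alpha(A)\beta(S\setminus A)$, under which sizes add. A product of size $h$, with tabulated factors of size at most $a$, can be tabulated in time $\Os\big(\upto nh\upto na\big)$ by multiplying in one factor at a time.

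For the rest of this section, fix $0<\rho<1$, assume $1\le K\le\rho n$, and let $C=1+4/\ln(1/\rho)$. We have
\begin{align}
 \upto n{xK}&\le E^{Cx^{3/4}} &&\text{for } 0\le x\le1,\label{eq:small}\\
 \upto n{(1/2-x)K}&\le n^2ME^{-x} &&\text{for } x\ge0.\label{eq:slope}
\end{align}
The first follows from $\upto nj\le(en/j)^j$, together with $1+\ln(1/x)\le4x^{-1/4}$ and $\ln(n/K)\ge\ln(1/\rho)$. The second holds because $\binom ni/\binom n{i-1}\ge 2n/K-1\ge n/K$ for $1\le i\le K/2$. Define positive constants $\eta,\tau,\delta,\nu$ by
\[
 \eta=(32C)^{-4},\quad 3C\tau^{3/4}=\eta/16,\quad 2C(4\delta)^{3/4}=\tau/2,\quad C\nu^{3/4}=\delta/2,
\]
and let $q=\lceil2/\nu\rceil$. Note that $\nu\le\delta$ and $4\delta\le\tau\le\eta/4$.

The expensive terms of (\ref{eq:two}) are those with $|X|$ close to $K/2$. They come from pairs of halves that are almost \emph{equal}. We therefore begin with equal halves. The idea is to process a small part of the second half before the first half, so that their common elements cancel before the middle is reached.

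Let $\varphi=\varphi_1*\dots*\varphi_p$ and $\psi$ be products of at most $q+1$ tabulated factors each. Suppose that every factor has size at most $\tau K$, and that $\varphi$ and $\psi$ both have size $h$, where $K/4\le h\le(1+\eta)K/2$. We want $\sum_S\varphi(S)\psi(S)$. Factors of size zero are scalars, so we may assume that each $\varphi_i$ has size $a_i>0$.

Group the factors of $\psi$ as $\psi=\psi'*\psi''$, where the size $g$ of $\psi'$ satisfies $\eta K\le g\le2\eta K$. Both $\psi'$ and $\psi''$ have size at most $(1-\eta)K/2$, so they can be tabulated in time $\Os(ME^{-\eta/2+C\tau^{3/4}})$. Let $B$ be the argument of $\psi'$, and split the argument of $\varphi_i$ into its part $P_i$ inside $B$ and its part $X_i$ outside $B$. Then
\[
 \sum_S\varphi(S)\psi(S)=\sum\,[X\cap B=\emptyset]\;\psi'(B)\,\psi''(X)\prod_i\varphi_i(P_i\cup X_i).
\]
The sum on the right is over all $B$, $(P_i)$, and $(X_i)$ such that the $P_i$ partition $B$, the $X_i$ are pairwise disjoint with union $X$, and $P_i\cap X_i=\emptyset$ for each $i$. (Parts of a partition may be empty.) Replace the bracket by $\sum_{Z\subseteq X\cap B}(-1)^{|Z|}$. Choosing $Z$ amounts to choosing a subset of $B$ and a partition of it into sets $Z_i\subseteq X_i$.

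Group the resulting terms by the numbers $d_i=|P_i|+|Z_i|$. Since $q$ is a constant, there are polynomially many vectors $(d_i)$, and each has $\sum_i d_i\le2g$. Fix one, and \emph{renumber the factors so that $d_i/a_i$ is nonincreasing}.

We sum the terms of this group by dynamic programming. The state after $j$ factors is the triple
\[
 (X',P',Z')=\Big(\bigcup_{i\le j}X_i,\ \bigcup_{i>j}P_i,\ \bigcup_{i>j}Z_i\Big).
\]
The initial states are $(\emptyset,B,Z)$ with $Z\subseteq B$, $|B|=g$, and $g+|Z|=\sum_i d_i$; their weights are $(-1)^{|Z|}\psi'(B)$. Step $j$ chooses $P_j\subseteq P'$, $Z_j\subseteq Z'$, and a set $X_j\supseteq Z_j$ disjoint from $X'\cup P_j$, such that $|P_j|+|X_j|=a_j$ and $|P_j|+|Z_j|=d_j$. It moves to $(X'\cup X_j,P'\setminus P_j,Z'\setminus Z_j)$ and multiplies the weight by $\varphi_j(P_j\cup X_j)$. A final state $(X,\emptyset,\emptyset)$ contributes its weight times $\psi''(X)$. Complete runs correspond bijectively to the terms of the group.

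It remains to count the reachable states. Suppose that the unprocessed factors have total size $sK$, so that $0\le s\le1$. By the chosen order,
\[
 |P'|+|Z'|=\sum_{i>j}d_i\le\frac{2g}{h}\,sK\le16\eta sK.
\]
Consequently, as $16\eta\le1/2$,
\[
 |X'|=(h-sK)-(g-|P'|)\le\Big(\frac12-\frac{\eta+s}2\Big)K.
\]
By (\ref{eq:slope}) there are $\Os(ME^{-(\eta+s)/2})$ possibilities for $X'$. By (\ref{eq:small}) there are at most $E^{16C(\eta s)^{3/4}}$ possibilities for $(P',Z')$, and
\[
 16C(\eta s)^{3/4}\le16C\eta^{1/4}\sqrt{\eta s}\le8C\eta^{1/4}(\eta+s)=(\eta+s)/4.
\]
So every stage has $\Os(ME^{-\eta/4})$ states. A step chooses three sets of at most $\tau K$ elements each, in at most $E^{3C\tau^{3/4}}=E^{\eta/16}$ ways. This proves the following.

\begin{lemma}\label{lem:equal}
For $\varphi$ and $\psi$ as above, $\sum_S\varphi(S)\psi(S)$ can be computed in time $\Os(ME^{-3\eta/16})$.
\end{lemma}

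Now take a balanced instance with $q$ functions, so that each has size at most $\nu K$. Tabulating them takes time $\Os(E^{3\delta/2})$. This is $\Os(ME^{-\delta/2})$, because (\ref{eq:slope}) with $x=1/2$ gives $E^{1/2}\le n^2M$.

Let $\alpha$ be the product of the longest prefix of $\alpha_1,\dots,\alpha_q$ of total size at most $(1/2-\delta)K$, and define $\beta$ from the longest such suffix. Their sizes $h_1$ and $h_2$ exceed $(1/2-2\delta)K$, so the product $\gamma$ of the remaining functions has size at most $4\delta K$. We tabulate $\alpha$, $\beta$, $\gamma$, $\hat\alpha$, and $\hat\beta$ in time $\Os(ME^{-\delta+C\nu^{3/4}})=\Os(ME^{-\delta/2})$.

Put $\alpha_W(A)=\alpha(A)[A\cap W=\emptyset]$, and define $\beta_W$ likewise. By (\ref{eq:two}),
\begin{equation}\label{eq:three}
 \alpha_1\boxtimes\dots\boxtimes\alpha_q=\sum_W\gamma(W)\sum_X(-1)^{|X|}\hat\alpha_W(X)\hat\beta_W(X).
\end{equation}
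We split this sum at $|X|=t$, where $t=\lfloor(1/2-\tau)K\rfloor$.

The terms with $|X|\le t$ are evaluated one by one, using
\[
 \hat\alpha_W(X)=\sum_{Y\subseteq W}(-1)^{|Y|}\hat\alpha(X\cup Y)
\]
and the same formula for $\hat\beta_W$. There are at most $E^{2C(4\delta)^{3/4}}=E^{\tau/2}$ pairs $(W,Y)$ and $\Os(ME^{-\tau})$ sets $X$. The time is therefore $\Os(ME^{-\tau/2})$.

For fixed $W$, the terms with $|X|>t$ of the inner sum in (\ref{eq:three}) add up to
\[
 \sum_{A,B}\alpha_W(A)\beta_W(B)\,\theta(|A\cap B|),\qquad\text{where }\theta(j)=\sum_{i>t}(-1)^i\binom ji.
\]
As $\theta(j)=0$ for $j\le t$, only those pairs matter whose differences $A'=A\setminus B$ and $B'=B\setminus A$ have at most $\tau K$ elements each. Enumerate the disjoint pairs $(A',B')$ with $h_1-|A'|=h_2-|B'|>t$; each of them fixes the value of $\theta$. A pair $(A,B)$ has these differences exactly when $A\cap B'=B\cap A'=\emptyset$ and $A\cup B'=B\cup A'$. The total weight of such pairs is therefore
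\[
 \sum_S(\alpha_W*1_{B'})(S)\,(\beta_W*1_{A'})(S),
\]
where $1_Y$ takes the value $1$ at the set $Y$ and $0$ elsewhere.

The function $\alpha_W$ is the product of the factors of $\alpha$, each restricted to sets that avoid $W$, and likewise for $\beta_W$. The common size $h_1+|B'|$ of the two sides lies between $K/4$ and $(1/2+\tau)K$. So Lemma~\ref{lem:equal} applies. There are at most $E^{3C\tau^{3/4}}=E^{\eta/16}$ triples $(W,A',B')$, and these terms take time $\Os(ME^{-\eta/8})$ in all.

The total time is $\Os(ME^{-\delta/2})$. Since $M\le E^C$ by (\ref{eq:small}), we obtain the following with $c=1-\delta/(2C)$.

\begin{theorem}\label{thm:dense}
For every $\rho<1$ there are an integer $q$ and a constant $c<1$ such that balanced instances of Disjoint Sum with $q$ functions and $K\le\rho n$ can be solved in time $\Os\big(\binom n{K/2}^c\big)$.
\end{theorem}

\section{The Disjoint Sum Problem in a Large Universe}

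Let $r\ge2$ be a power of two, let $\Sigma=\mathbb{Z}_2^{\log_2 r}$, and let $G=\Sigma^r$. In this section $q=|G|=r^r$ need not be a constant, and we write $\varepsilon_r=\sqrt{(\log r)/r}$. We first evaluate clique sums on $q$ nodes and then reduce Disjoint Sum to them.

The nodes are the elements of $G$. For every $u,s\in G$ there are $\lambda\ge1$ wires from $u$ to $u+s$, and wire $j$ among them carries a symbol $x_u(s,j)\in\Sigma$. There are $T=q^2\lambda$ wires in all. Node $u$ has an integer-valued table $\Phi_u(x_u,y_u)$, indexed by its outgoing symbols $x_u$ and its incoming symbols $y_u(s,j)=x_{u+s}(s,j)$. The \emph{clique sum} is
\[
 \Omega=\sum_x\prod_{u\in G}\Phi_u(x_u,y_u).
\]
We show how to compute it in $r^{O(\varepsilon_rT)}$ steps. Let $R=\lceil4\sqrt{r\ln r}\,\rceil$. We may assume $R\le r$, for otherwise $r$ is bounded and direct summation is fast enough.

We begin by decomposing the translations of $G$. Fix $s=(s_1,\dots,s_r)\in G$, and let $I=\{i:s_i\ne0\}$. Let $U_s$ be the $q\times q$ matrix of translation by $s$, and let $U_{s,i}$ translate only the $i$th coordinate, by $s_i$. Then $U_s=\prod_{i\in I}U_{s,i}$.

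The characters $\chi\colon G\to\{\pm1\}$ form an orthogonal basis of common eigenvectors of these matrices. For a uniformly random $\chi$, the eigenvalues of the $U_{s,i}$ with $i\in I$ are independent uniform signs. If $\sigma$ is their sum, then the eigenvalue of $U_s$ is $(-1)^{(|I|-\sigma)/2}$. Call $\chi$ \emph{exceptional} for $s$ if $|\sigma|>R$. By Hoeffding's inequality, at most $2q/r^8$ characters are exceptional.

At most $R+1$ integers $\sigma\in[-R,R]$ have the parity of $|I|$. Hence some rational polynomial $f_s$ of degree at most $R$ takes the value $(-1)^{(|I|-\sigma)/2}$ at all of them. For an indeterminate $z$, define
\[
 Q_s(z)=f_s\Big(\sum_{i\in I}(1-z/i)\,U_{s,i}\Big),\qquad D_s=U_s-Q_s(0).
\]
These matrices have three properties.
\begin{enumerate}
\item[(a)] The entries of $Q_s(z)$ have degree at most $R$ in $z$.
\item[(b)] For $i=1,\dots,r$, the $(u,v)$-entry of $Q_s(i)$ is zero unless $u_i=v_i$. Indeed, $U_{s,i}$ drops out at $z=i$, and the other matrices preserve coordinate $i$.
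\item[(c)] For any vector $\xi$, the vector $D_s\xi$ is determined by the inner products $\langle\chi,\xi\rangle$ with $\chi$ exceptional for $s$. Indeed, $D_s$ is diagonal in the character basis and annihilates all other characters.
\end{enumerate}

Next we deform the clique sum. For $a\in\Sigma$, let $\xi_{s,j,a}\in\{0,1\}^G$ be the vector whose $u$th entry is $[x_u(s,j)=a]$. Let the incoming symbols $y$ now range freely, and put
\[
 H(z)=\sum_{x,y}\ \prod_u\Phi_u(x_u,y_u)\prod_{u,s,j}\Big(\big(Q_s(z)+D_s\big)\,\xi_{s,j,y_u(s,j)}\Big)_u.
\]
We call the $T$ triples $(u,s,j)$ \emph{slots}. At $z=0$ the factor of a slot equals $[x_{u+s}(s,j)=y_u(s,j)]$, so $H(0)=\Omega$. By (a), $H$ has degree at most $RT$. With $J=\lfloor RT/r\rfloor+1$ we have $rJ>RT$, so Hermite interpolation recovers $H$ from its residues modulo $(z-i)^J$ for $i=1,\dots,r$.

Fix $i$. Split the nodes into the $r$ groups $G_g=\{u:u_i=g\}$, $g\in\Sigma$, and let $\Pi_g$ be the coordinate projection onto $G_g$. Write
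\[
 Q_s(z)+D_s=\big(Q_s(i)+D_s\big)+\sum_{g\in\Sigma}\big(Q_s(z)-Q_s(i)\big)\Pi_g
\]
and expand the product over the slots. A slot is \emph{near} if it takes the first term, and \emph{far with label $g$} if it takes the term with $\Pi_g$. Each far slot contributes a multiple of $z-i$, so modulo $(z-i)^J$ we need only the terms with at most $RT/r$ far slots. We enumerate two kinds of data.
\begin{enumerate}
\item The far slots, their labels, and their symbols $y_u(s,j)$. The number of choices is at most
\[
 \upto T{RT/r}\,r^{2RT/r}\le(er^3/R)^{RT/r}\le r^{3RT/r}.
\]
\item The values $\langle\chi,\Pi_g\xi_{s,j,a}\rangle$ for all $s,j,a,g$ and all $\chi$ exceptional for $s$. These are at most $2T/r^6$ integers in $[-q,q]$. As $2q+1\le r^{2r}$, the number of choices is at most $r^{4T/r^5}$.
\end{enumerate}

Consider the sum over all $(x,y)$ that agree with one choice of these data. By (c), every vector $D_s\xi_{s,j,a}$ is now a known constant. By (b), the factor of a near slot at $u$ then depends only on $y_u$ and on the outgoing symbols in the group of $u$. The factor of a far slot with label $g$ depends only on the outgoing symbols in $G_g$, since the symbol of that slot is fixed. Each table, and each condition of agreement, also involves a single group. The sum is thus a product of $r$ sums, one for each group. A group has $2T/r$ symbols, so each of these sums has at most $r^{2T/r}$ terms.

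All enumerations reuse their space. The entries of $Q_s(z)$ and $D_s$ have a common denominator, and coefficients, of length polynomial in $q\le T$. So exact rational arithmetic costs only a polynomial factor. As $R/r=O(\varepsilon_r)$, this proves the following.

\begin{lemma}\label{lem:clique}
A clique sum with $T$ wires can be computed with $r^{O(\varepsilon_rT)}$ table evaluations. The further time per evaluation, and the working space, are polynomial in $T$ and in the bit length of the table entries.
\end{lemma}

Now take a balanced instance of Disjoint Sum with functions $\alpha_u$, $u\in G$, and assume $q^4\le K$ and $q\le n/K$. Identify $N$ with $\{1,\dots,n\}$, and also number the nodes $1,\dots,q$. Fix integers $k_v\in\{\lfloor K/q\rfloor,\lceil K/q\rceil\}$ with sum $K$; note that $1\le k_v\le b$.

Given a disjoint tuple $(A_u)$, sort its union and cut it into consecutive runs of lengths $k_1,\dots,k_q$. Let $e_v$ be the last element of run $v$, and let $e_0=0$. Let $A_{uv}$ be the part of $A_u$ in run $v$, and let $k_{uv}=|A_{uv}|$. We enumerate the increasing sequence $(e_v)$ and the matrix $(k_{uv})$, which has row sums $b_u$ and column sums $k_v$. The number of choices is at most $n^q(K+1)^{q^2}$. This is $E^{O(1/q)}$, because $(n/K)^q\le E^{1/q}$ and $q^2\log K=O(K/q)$.

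The tuples belonging to one choice correspond bijectively to the arrays $(A_{uv})$ with $|A_{uv}|=k_{uv}$ that satisfy the following \emph{column condition} for each $v$: the sets $A_{1v},\dots,A_{qv}$ are pairwise disjoint subsets of the interval $(e_{v-1},e_v]$, and one of them contains $e_v$. The weight of an array is $\prod_u\alpha_u(\bigcup_vA_{uv})$.

To write this as a clique sum, let node $u$ send node $v$ the rank of $A_{uv}$ among the $k_{uv}$-subsets of $N$. This message has $\lceil\log_r\binom n{k_{uv}}\rceil$ symbols. Along any row or column, the product of the numbers $\binom n{k_{uv}}$ is at most $\binom{qn}b$. So each node sends, and each node receives, at most $\Delta=q+\log_r\binom{qn}b$ symbols.

We spread this load by two-phase routing \cite{VB}. Pad each message with zeros, cut it into $q$ equal pieces, and relay piece $w$ through node $w$. In each phase an ordered pair of nodes carries at most $\Delta/q+q$ symbols, so $\lambda=2\lceil\Delta/q+q\rceil$ suffices. The table of node $u$ is zero unless all of the following hold:
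\begin{itemize}
\item its own messages are valid encodings, and its unused outgoing wires carry zero;
\item the pieces it relays leave as they arrived;
\item the messages addressed to it encode sets satisfying the column condition for $u$.
\end{itemize}
In that case its value is $\alpha_u(\bigcup_vA_{uv})$. Each admissible array corresponds to exactly one assignment to the wires, so the clique sum is the required total.

Finally, $T=q^2\lambda=2q\Delta+O(q^3)$. Since $K/q\le b\le2K/q$ and $4\le q\le n/K$,
\begin{equation}\label{eq:bits}
 r^T\le\binom{qn}b^{2q}r^{O(q^3)}\le(eq^2n/K)^{4K}\,r^{O(q^3)}=E^{O(1)}.
\end{equation}
A table evaluation takes time $\Os\big(\upto nb^2\big)=\Os(E^{O(1/q)})$. As $1/q=O(\varepsilon_r)$, Lemma~\ref{lem:clique} yields the following, with absolute constants.

\begin{theorem}\label{thm:sparse}
Let $r\ge2$ be a power of two and $q=r^r$. Balanced instances of Disjoint Sum with $q$ functions, $q^4\le K$, and $q\le n/K$ can be solved in time $\Os\big((n/K)^{O(\varepsilon_rK)}\big)$ and polynomial space.
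\end{theorem}

We remark that the reduction is also valid for $K=n$, but then (\ref{eq:bits}) gives only $r^T=q^{O(n)}$. Time $2^{o(n)}$ would follow if the exponent $\varepsilon_r$ in Lemma~\ref{lem:clique} could be lowered to $o(1/\log q)$. The exponents known to us are all of order at least $1/\sqrt{\log q}$.

\section{Paths}

Consider a graph on $n$ vertices, and let $k\ge2q$. Write $k=k_1+\dots+k_q$, with each $k_i$ equal to $\lfloor k/q\rfloor$ or $\lceil k/q\rceil$. A $k$-edge path, traversed from one end, splits uniquely into segments of $k_1,\dots,k_q$ edges. Let $v_0,v_1,\dots,v_q$ be the ends of these segments.

Fix these $q+1$ distinct vertices. For a set $S$ of $k_i-1$ other vertices, let $\alpha_i(S)$ be the number of paths from $v_{i-1}$ to $v_i$ whose set of interior vertices is $S$. On all other sets let $\alpha_i$ vanish. Then $\alpha_1\boxtimes\dots\boxtimes\alpha_q$ counts the paths with these break vertices. Summing over the at most $n^{q+1}$ choices of break vertices counts every path twice, once from each end.

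The total size is $K=k-q\ge k/2$, and $b_i=k_i-1\le k/q\le2K/q$. By inclusion--exclusion \cite{Karp,KGK}, for $S$ as above,
\[
 \alpha_i(S)=\sum_{Y\subseteq S}(-1)^{|S\setminus Y|}\,w_i(Y),
\]
where $w_i(Y)$ is the number of $k_i$-edge walks from $v_{i-1}$ to $v_i$ with all interior vertices in $Y$. This takes time $\Os(2^b)$ and polynomial space, so the instance is balanced.

First take the constant $q$ of Theorem~\ref{thm:dense}. Then $n^{q+1}$ is a polynomial, and so is the cost of exhaustive search when $k<2q$. Since $\binom n{K/2}\le\binom n{k/2}$, we get the following.

\begin{theorem}\label{thm:path}
For every $\rho<1$ there is a $c<1$ such that, for all $k\le\rho n$, the number of $k$-edge paths in an $n$-vertex graph can be computed in time $\Os\big(\binom n{k/2}^c\big)$.
\end{theorem}

Next let $\ell=\min\{k,n/k\}\ge512$. Choose the largest power of two $r$ such that $q=r^r$ satisfies $q^4\le\ell/2$. Then $\log\ell=\Theta(r\log r)$, and so
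\[
 \varepsilon_r=O\big(\log\log\ell/\sqrt{\log\ell}\big).
\]
We have $q^4\le K$ and $q\le n/K$, so Theorem~\ref{thm:sparse} applies. The break vertices cost a factor $n^{q+1}=E^{O(1/q)}$, and $E\le(2n/k)^k\le\binom nk^2$.

\begin{theorem}\label{thm:polypath}
Let $\ell=\min\{k,n/k\}\ge512$. The number of $k$-edge paths in an $n$-vertex graph can be computed in polynomial space and time
\[
 \Os\Big(\tbinom nk^{O(\log\log\ell/\sqrt{\log\ell})}\Big).
\]
\end{theorem}

As $\binom nk\le n\binom n{k/2}^2$, this bound is $\Os\big(\binom n{k/2}^{o(1)}\big)$ whenever $k\to\infty$ and $k=o(n)$.

\section{Set Packing}

Let $\FF$ be a family of $m$-element subsets of $N$. A \emph{$k$-packing} consists of $k$ pairwise disjoint members of $\FF$. For $|S|=mj$, let $\pi_j(S)$ be the number of $j$-tuples of members whose union is $S$, and let $\pi_j$ vanish on all other sets. The members of such a tuple are necessarily disjoint.

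Let $k\ge q$, and write $k=k_1+\dots+k_q$ as in Sect.~4. Cutting an ordered packing into consecutive groups shows that the number of $k$-packings is
\[
 \frac1{k!}\;\pi_{k_1}\boxtimes\dots\boxtimes\pi_{k_q}.
\]
Here $K=mk$ and $m\le b_i\le m\lceil k/q\rceil\le2K/q$. For $|S|=mj$ we have \cite{BHK}
\[
 \pi_j(S)=\sum_{Y\subseteq S}(-1)^{|S\setminus Y|}\,\big|\{F\in\FF:F\subseteq Y\}\big|^j.
\]
This can be evaluated in time $\Os(2^b|\FF|)\le\Os\big(\upto nb^2\big)$ and polynomial working space, so the instance is balanced. Theorem~\ref{thm:dense} gives the following, with $k_0=q$.

\begin{theorem}\label{thm:pack}
For every $\rho<1$ there are constants $k_0$ and $c<1$ such that, whenever $k\ge k_0$ and $mk\le\rho n$, the number of $k$-packings in a family of $m$-element subsets of an $n$-element set can be computed in time $\Os\big(\binom n{mk/2}^c\big)$.
\end{theorem}

For $k<k_0$, exhaustive search is polynomial in the size of the input. To obtain a polynomial-space algorithm, choose $r$ from $\ell=\min\{k,n/(mk)\}$ as in Sect.~4. Then apply Theorem~\ref{thm:sparse} and use $E\le\binom n{mk}$.

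\begin{theorem}\label{thm:polypack}
Let $\ell=\min\{k,n/(mk)\}\ge512$. The number of $k$-packings in a family of $m$-element subsets of an $n$-element set can be computed in working space polynomial in $n$ and time
\[
 \Os\Big(\tbinom n{mk}^{O(\log\log\ell/\sqrt{\log\ell})}\Big).
\]
\end{theorem}

\end{document}
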